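\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}

\def\E{{\cal E}}
\def\F{{\cal F}}
\def\N{{\cal N}}
\def\R{{\mathbb R}}
\def\Pp{{\mathbb P}}
\def\Ee{{\mathbb E}}
\def\d{{\rm d}}
\allowdisplaybreaks

\title{A Short Proof of Rate Functions of Brownian Motion Type
for Symmetric Jump Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a symmetric jump process $X$ on $\R^d$ whose jumping kernel is of
variable order near the diagonal and has a bounded second moment. Under extra
pointwise bounds on the kernel, Shiozawa and Wang proved that
$C\sqrt{t\log\log t}$ is an upper rate function of $X$ for large $C$ but not
for small $C$. We give a short proof of their theorem. It rests on one exit
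time estimate and one hitting time estimate, each obtained from a single test
function, and it uses no heat kernel estimate other than the on-diagonal upper
bound. The proof weakens the extra hypothesis in the first assertion and
removes it from the second. An example shows that it cannot be removed from
the first.
\end{abstract}

\section{Introduction and Main Results}

This paper deals with the speed at which a symmetric jump process on $\R^d$
can move away from its starting point. A function $R(t)$ is called an upper
rate function if, almost surely, the displacement at time $t$ is at most
$R(t)$ for all large $t$.

For Brownian motion, the law of the iterated logarithm says that
$C\sqrt{t\log\log t}$ is an upper rate function when $C$ is large and is not
one when $C$ is small. Gnedenko \cite{Gn} extended this to centered L\'evy
processes with finite variance. Shiozawa and Wang \cite[Theorem 1.2]{SW}
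obtained the same conclusion for processes generated by non-local Dirichlet
forms with merely measurable kernels. Our aim is to give a simple proof of
their theorem.

Let $J(x,y)$ be a non-negative measurable function on $\R^d\times\R^d$. The
following conditions are in force in the whole paper.

\begin{assum}\label{assum}\rm\
\begin{itemize}
\item[(i)] $J$ is symmetric.
\item[(ii)] For some $0<\kappa_1\le\kappa_2<\infty$ and
$0<\alpha_1\le\alpha_2<2$,
\begin{equation}\label{e:small}
\frac{\kappa_1}{|x-y|^{d+\alpha_1}}\le J(x,y)\le
\frac{\kappa_2}{|x-y|^{d+\alpha_2}},\qquad 0<|x-y|<1.
\end{equation}
\item[(iii)] The second moment of $J$ is bounded:
\begin{equation}\label{e:second}
M:=\sup_{x\in\R^d}\int_{\R^d}|x-y|^2J(x,y)\,\d y<\infty.
\end{equation}
\end{itemize}
\end{assum}

\noindent Put
$$\E(f,g)=\iint_{x\ne y}(f(x)-f(y))(g(x)-g(y))J(x,y)\,\d x\,\d y,$$
and let $\F$ be the closure of the compactly supported Lipschitz functions
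under the norm $(\E(f,f)+\|f\|_2^2)^{1/2}$. The regular Dirichlet form
$(\E,\F)$ on $L^2(\R^d;\d x)$ generates a symmetric Hunt process
$X=(\{X_t\}_{t\ge0},\{\Pp^x\}_{x\in\R^d\setminus\N})$. As in \cite{SW}, $\N$
is the properly exceptional set off which $X$ has a transition density; see
Theorem \ref{t:diag}. We measure the large jumps by
$$m(r)=\sup_{x\in\R^d}\int_{\{|x-y|>r\}}|x-y|\,J(x,y)\,\d y,\qquad r\ge1.$$

\begin{thm}\label{main}
Under Assumption {\rm\ref{assum}}, the following hold.
\begin{itemize}
\item[$(1)$] If
\begin{equation}\label{e:tail}
\int_1^\infty m(r)\,\d r<\infty,
\end{equation}
then there is $C_0>0$ such that for every $x\in\R^d\setminus\N$,
$$\Pp^x\big(|X_t-x|\le C_0\sqrt{t\log\log t}
\text{ for all sufficiently large }t\big)=1.$$
\item[$(2)$] There is $c_0>0$ such that for every $x\in\R^d\setminus\N$,
$$\Pp^x\big(|X_t-x|\le c_0\sqrt{t\log\log t}
\text{ for all sufficiently large }t\big)=0.$$
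\end{itemize}
\end{thm}

Theorem \ref{main} contains \cite[Theorem 1.2]{SW}. There, (2) is proved under
the additional condition $J(x,y)\le c|x-y|^{-d-2}$ for $|x-y|\ge1$, and (1)
under the condition
$$J(x,y)\le\frac{c}{|x-y|^{d+2}\log^{1+\varepsilon}(e+|x-y|)},
\qquad |x-y|\ge1,$$
with $c,\varepsilon>0$. The latter gives
$m(r)\le c'r^{-1}\log^{-1-\varepsilon}(e+r)$ and hence \eqref{e:tail}.

Shiozawa and Wang expected that a finite second moment should suffice for (1).
This is true if $J(x,y)\le j(y-x)$ for $|x-y|\ge1$ and
$\int_{\{|z|\ge1\}}|z|^2j(z)\,\d z<\infty$, since \eqref{e:tail} then follows
from Fubini's theorem. It is false if only \eqref{e:second} is assumed.

\begin{prop}\label{p:example}
There is a kernel $J$ satisfying Assumption {\rm\ref{assum}} and
$J(x,y)\le c|x-y|^{-d-2}$ such that for every $x\in\R^d\setminus\N$,
$$\limsup_{t\to\infty}\frac{|X_t-x|}{\sqrt{t\log\log t}}=\infty,
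\qquad\Pp^x\text{-a.s.}$$
\end{prop}

The proof in \cite{SW} goes through off-diagonal heat kernel estimates for
large time. The upper estimates need truncated forms, Davies' method in
several regimes and Meyer's construction. The lower estimates need regularized
kernels, a weighted Poincar\'e inequality, Nash's differential inequality and
Mosco convergence. We use none of these. Our argument has three steps.
\begin{itemize}
\item[(1)] The process stays in a ball of radius $r\ge1$ for a time of order
$r^2$ (Proposition \ref{p:exit}). To see this we bound $P_tg-g$ in $L^{2q}$,
where $P_t$ is the semigroup and $g$ is a cutoff function. For large $q$, the
on-diagonal bound turns this into a uniform bound.
\item[(2)] In a time of order $r^2$, the process has a fixed positive chance
of entering a prescribed adjacent ball of radius $r$ (Proposition
\ref{p:hit}). This follows from an energy bound for the logarithm of the
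equilibrium potential of that ball.
\item[(3)] Both estimates are iterated about $\log\log t$ times at the scale
$r=\sqrt{t/\log\log t}$. Jumps longer than $r$ are controlled by the
expectation of their total length.
\end{itemize}

Several later works are close to \cite{SW}. Bae, Kang, Kim and Lee \cite{BKKL}
showed, through two-sided heat kernel estimates, that the law of the iterated
logarithm is equivalent to a finite second moment when $J$ is comparable to a
radial function with weak scaling. Cho, Kim and Lee \cite{CKL} derived general
limsup laws from tail bounds for exit times, which is the closest to step (3).
Their results of Brownian type take a near-diagonal lower bound for Dirichlet
heat kernels as a hypothesis. The martingale method of \cite{SW2} requires the
jumps to produce no drift, which is not assumed here.

The ideas behind the three steps are classical. Deducing tightness from the
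on-diagonal bound goes back to Nash's moment estimate \cite{Na}, and Bass
\cite{Ba} combined that estimate with an iteration of exit times for
diffusions. Lemma \ref{l:Lq} is an analytic counterpart of the moment bounds
given by the Lyons--Zheng decomposition \cite{LZ}. An analogue of Proposition
\ref{p:exit} for Markov chains was proved by Bass and Kumagai \cite{BK} with
Davies' method. The logarithmic energy bound is Moser's \cite{Mo}; see
\cite{DKP,CKW} for non-local versions. Cutting the jumps at
$\sqrt{t/\log\log t}$ is borrowed from de Acosta's proof \cite{dA} of the
Hartman--Wintner theorem.

Section \ref{s:known} collects the standard facts that we need. Section
\ref{s:est} proves upper and lower bounds for the maximal displacement. Section
\ref{s:proof} deduces Theorem \ref{main} and ends with the proof of Proposition
\ref{p:example}.

The letters $c$ and $C$ stand for positive constants which depend only on
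$d,\alpha_1,\kappa_1,M$ and may change from line to line. We write $B(x,r)$
for an open ball, and $e_1$ for the first coordinate vector.

\section{Known results and notation}\label{s:known}

Let $P_tf(x)=\Ee^xf(X_t)$, where functions vanish at the cemetery point. For
an open set $B$, let
$$\tau_B=\inf\{t>0:X_t\notin B\},\qquad\sigma_B=\inf\{t>0:X_t\in B\}.$$

\begin{thm}{\rm(\cite[Theorems 1.2 and 3.1]{BBCK},
\cite[Proposition 3.1]{CKK})}\label{t:diag}
There is a properly exceptional set $\N$ such that, for $t>0$ and
$x\notin\N$, the law of $X_t$ on $\R^d$ under $\Pp^x$ has a density satisfying
$$p(t,x,y)\le C\omega(t),\qquad\omega(t):=t^{-d/2}\vee t^{-d/\alpha_1}.$$
\end{thm}

This bound is elementary, and we recall why it holds. By the lower bound in
\eqref{e:small} and Plancherel's theorem,
$\E(f,f)\ge c\int(|\xi|^2\wedge|\xi|^{\alpha_1})|\hat f(\xi)|^2\,\d\xi$.
Splitting $\|\hat f\|_2^2$ into high and low frequencies gives the Nash
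inequality
$$\|f\|_2^2\le s\,\E(f,f)+C\omega(s)\|f\|_1^2,\qquad s>0.$$
Let $f\in L^2$ with $\|f\|_1\le1$, and apply this to $P_tf$ with $s=\theta t$,
$\theta=2^{-1-d/\alpha_1}$. Since $\E(P_tf,P_tf)\le t^{-1}\|P_{t/2}f\|_2^2$, we
get $\|P_tf\|_2^2\le\theta\|P_{t/2}f\|_2^2+C\omega(t)$. As
$\theta\omega(t/2)\le\omega(t)/2$, iteration yields
$\|P_tf\|_2^2\le2C\omega(t)$, and then $\|P_t\|_{1\to\infty}\le C\omega(t)$ by
duality. Finally, \cite[Theorem 3.1]{BBCK} states that, for any regular
Dirichlet form, such an operator bound yields a density with the same bound
off a properly exceptional set.

For Theorem \ref{main} we need only the following consequence:
\begin{equation}\label{e:diag}
p(t,x,y)\le Cr^{-d}(r^2/t)^{d/\alpha_1},\qquad r\ge1,\quad0<t\le r^2.
\end{equation}
We also use three facts from the general theory of Dirichlet forms.
\begin{enumerate}
\item[{\bf(a)}] The space $\F$ is stable under composition with Lipschitz
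functions vanishing at $0$, and its bounded elements form an algebra
\cite[Section 1.4]{FOT}.
\item[{\bf(b)}] For an open ball $B$ and $\lambda>0$, the function
$h(y)=\Ee^ye^{-\lambda\sigma_B}$ belongs to $\F$, and
$$\E(h,w)+\lambda\int hw\,\d y\ge0\qquad\text{for all }0\le w\in\F.$$
This is \cite[Lemmas 2.1.1 and 4.2.1]{FOT}, applied to the form
$\lambda^{-1}\E$.
\item[{\bf(c)}] (L\'evy system.) For a Borel function $F\ge0$ on
$\R^d\times\R^d$ vanishing on the diagonal, $t>0$ and $x\notin\N$,
$$\Ee^x\sum_{0<s\le t}F(X_{s-},X_s)
=2\,\Ee^x\int_0^t\!\int_{\R^d}F(X_s,y)J(X_s,y)\,\d y\,\d s.$$
See \cite[Section 5.3]{FOT} for quasi-every $x$; the factor $2$ comes from the
normalization of $\E$. For an arbitrary $x\notin\N$, use the Markov property
at a time $\varepsilon>0$, when the law of $X$ has a density, and let
$\varepsilon\downarrow0$.
\end{enumerate}

In integrals with respect to $\d y\,\d z$ we write $\Delta f=f(y)-f(z)$. Set
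$$\Gamma(f)(y)=\int_{\R^d}(\Delta f)^2J(y,z)\,\d z,\qquad
g_{x,r}(y)=1\wedge\Big(2-\frac{2|y-x|}{r}\Big)^+.$$
The cutoff function $g=g_{x,r}\in\F$ equals $1$ on $B(x,r/2)$ and $0$ off
$B(x,r)$. By \eqref{e:second} we have $\Gamma(g)\le4Mr^{-2}$. By symmetry,
$\|\Gamma(g)\|_1=\E(g,g)\le2\int_{B(x,r)}\Gamma(g)\,\d y\le Cr^{d-2}$. Hence
\begin{equation}\label{e:cutoff}
\|\Gamma(g_{x,r})\|_q\le Cr^{d/q-2},\qquad q\ge1.
\end{equation}

\section{Displacement estimates}\label{s:est}

In this section we bound the tail of $X_t^*=\sup_{s\le t}|X_s-X_0|$ from both
sides, using only Assumption \ref{assum}.

\subsection{Displacement upper bound}

\begin{lem}\label{l:Lq}
For $g=g_{x,r}$, every integer $q\ge2$ and every $t>0$,
$$\|P_tg-g\|_{2q}^2\le(2q-1)\,t\,\|\Gamma(g)\|_q.$$
\end{lem}

\begin{proof}
Let $v=v_t=P_tg-g$ and $H(t)=\int v_t^{2q}\,\d y$. We have $v\in\F$ and
$|v|\le1$, so $v^{2q-1}\in\F$ by {\bf(a)}. As a map into $L^2$, $t\mapsto v_t$
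is differentiable for $t>0$ and tends to $0$ as $t\downarrow0$. Since
$s\mapsto s^{2q}$ has a bounded second derivative on $[-1,1]$, it follows that
$H(0+)=0$ and
$$H'(t)=2q\int v^{2q-1}\,\partial_tP_tg\,\d y=-2q\,\E(v+g,v^{2q-1}).$$
By the mean value theorem, $\Delta(v^{2q-1})=\vartheta\,\Delta v$ with
$$0\le\vartheta\le(2q-1)\big(v(y)^{2q-2}+v(z)^{2q-2}\big).$$
Moreover, $-(\Delta v+\Delta g)\Delta v\le(\Delta g)^2/4$. The symmetry of $J$
and H\"older's inequality therefore give
$$H'(t)\le q(2q-1)\int v^{2q-2}\,\Gamma(g)\,\d y
\le q(2q-1)H(t)^{1-1/q}\|\Gamma(g)\|_q.$$
Thus $\big((H+\varepsilon)^{1/q}\big)'\le(2q-1)\|\Gamma(g)\|_q$ for every
$\varepsilon>0$. Integrate, and let $\varepsilon\downarrow0$.
\end{proof}

\begin{prop}\label{p:exit}
The process $X$ is conservative, and there is $\delta\in(0,1)$ such that
$$\Pp^x(\tau_{B(x,r)}>\delta r^2)\ge\frac12,\qquad r\ge1,\ x\notin\N.$$
\end{prop}

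\begin{proof}
Let $g=g_{x,r}$ and $q=\lceil2d/\alpha_1\rceil$. For $0<s\le r^2$ and
$y\notin\N$, Jensen's inequality, \eqref{e:diag}, Lemma \ref{l:Lq} and
\eqref{e:cutoff} give
\begin{align*}
|P_{2s}g(y)-P_sg(y)|
&\le\Big(\int p(s,y,z)\,(P_sg(z)-g(z))^{2q}\,\d z\Big)^{1/(2q)}\\
&\le Cr^{-d/(2q)}(r^2/s)^{1/4}\cdot s^{1/2}r^{d/(2q)-1}
=C(s/r^2)^{1/4}.
\end{align*}
The paths are right continuous, so $P_sg(y)\to g(y)$ as $s\downarrow0$.
Summing over $s=t/2,t/4,\dots$, we obtain
\begin{equation}\label{e:uniform}
|P_tg(y)-g(y)|\le C(t/r^2)^{1/4},\qquad0\le t\le r^2,\ y\notin\N.
\end{equation}
Taking $y=x$ and letting $r\to\infty$ shows that $P_t1(x)=1$.

Choose $\delta\in(0,1)$ so that the right side of \eqref{e:uniform} is at most
$1/4$ for $t\le\delta r^2$. Let $t=\delta r^2$ and $\tau=\tau_{B(x,r)}$. Since
$g(x)=1$ and $g(X_\tau)=0$, the strong Markov property yields
$$\frac34\le P_tg(x)\le\Pp^x(\tau>t)
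+\Ee^x\big[P_{t-\tau}g(X_\tau);\,\tau\le t\big]
\le\Pp^x(\tau>t)+\frac14,$$
as required.
\end{proof}

\begin{thm}\label{t:upper}
There is $a\in(0,1)$ such that for all $x\notin\N$, $t>0$, $r\ge1$ and integers
$n\ge1$,
$$\Pp^x(X_t^*>3nr)\le e^{t/r^2-an}+\frac{2t\,m(r)}{nr}.$$
\end{thm}

\begin{proof}
Let $\tau_0=0$ and $\tau_{j+1}=\inf\{s>\tau_j:|X_s-X_{\tau_j}|\ge r\}$. By
Proposition \ref{p:exit},
$$\Ee^ye^{-\tau_1/r^2}\le\frac{1+e^{-\delta}}2=:e^{-a},\qquad y\notin\N.$$
The strong Markov property gives $\Ee^xe^{-\tau_n/r^2}\le e^{-an}$, and hence
$\Pp^x(\tau_n\le t)\le e^{t/r^2-an}$.

Let
$$V=\sum_{0<s\le t}|X_s-X_{s-}|\,{\bf1}_{\{|X_s-X_{s-}|>r\}}.$$
During $[\tau_j,\tau_{j+1})$ the process stays within distance $r$ of
$X_{\tau_j}$. If $\tau_{j+1}\le t$, the jump at $\tau_{j+1}$ either has length
at most $r$ or is counted in $V$. Hence $X_t^*\le2nr+V$ on $\{\tau_n>t\}$. By
{\bf(c)} we have $\Ee^xV\le2t\,m(r)$, so $\Pp^x(V>nr)\le2t\,m(r)/(nr)$. Adding
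the two probabilities finishes the proof.
\end{proof}

\subsection{Displacement lower bound}

\begin{thm}\label{t:lower}
There is $b>0$ such that for all $x\notin\N$, $t>0$, $r\ge1$ and integers
$n\ge1$,
$$\Pp^x(X_t^*\ge nr)\ge e^{-bn}-e^{-t/r^2}.$$
\end{thm}

We deduce this from the following hitting estimate, whose proof comes
afterwards.

\begin{prop}\label{p:hit}
There is $b>0$ such that
$$\Ee^x\exp\big(-\sigma_{B(x+2re_1,r)}/r^2\big)\ge e^{-b},
\qquad r\ge1,\ x\notin\N.$$
\end{prop}

\begin{proof}[Proof of Theorem $\ref{t:lower}$]
Let $T_0=0$ and $T_{j+1}=\inf\{s>T_j:(X_s-X_{T_j})\cdot e_1>r\}$, with
$T_{j+1}=\infty$ if $T_j=\infty$. Under $\Pp^y$ we have
$T_1\le\sigma_{B(y+2re_1,r)}$. So Proposition \ref{p:hit} and the strong Markov
property give
$$e^{-bn}\le\Ee^xe^{-T_n/r^2}\le\Pp^x(T_n\le t)+e^{-t/r^2}.$$
On $\{T_n\le t\}$ we have $X_t^*\ge(X_{T_n}-X_0)\cdot e_1\ge nr$.
\end{proof}

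\begin{proof}[Proof of Proposition $\ref{p:hit}$]
Let $B=B(x,r)$, $B'=B+2re_1$ and $h(y)=\Ee^ye^{-\sigma_{B'}/r^2}$. For
$\varepsilon\in(0,1/2)$, put
$$u=h+\varepsilon,\qquad f=\log\frac{1+\varepsilon}{u}.$$
Then $f$ is bounded and $f=0$ a.e.\ on $B'$. No constant below depends on
$\varepsilon$, which is chosen at the end.

(1) {\it The energy of $f$.} Let $g=g_{x,8r}$, so that $g=1$ on $D=B(x,4r)$.
By {\bf(a)}, the function $w=g^2/u=\varepsilon^{-1}(g^2-g^2h/u)$ belongs to
$\F$. Expanding both sides shows that
$$\Delta h\,\Delta w=\Delta u\,\Delta(g^2/u)
=(\Delta g)^2-u(y)u(z)\big(\Delta(g/u)\big)^2.$$
Insert this in {\bf(b)} with $\lambda=r^{-2}$. Since $hw\le g^2$, we get from
\eqref{e:cutoff} that
$$\iint u(y)u(z)\big(\Delta(g/u)\big)^2J(y,z)\,\d y\,\d z
\le\E(g,g)+r^{-2}\|g\|_2^2\le Cr^{d-2}.$$
For $y,z\in D$,
$$u(y)u(z)\big(\Delta(g/u)\big)^2=\frac{u(y)}{u(z)}+\frac{u(z)}{u(y)}-2
=2\cosh(\Delta f)-2\ge(\Delta f)^2.$$
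As $J(y,z)\ge\kappa_1$ for $0<|y-z|<1$, we conclude that
\begin{equation}\label{e:log}
I:=\iint_{\{y,z\in D,\ |y-z|<1\}}(\Delta f)^2\,\d y\,\d z\le Cr^{d-2}.
\end{equation}

(2) {\it The size of $f$ on $B$.} We move $B$ onto $B'$ in
$\ell=\lceil4r\rceil$ equal steps $\zeta=2re_1/\ell$, so that $|\zeta|\le1/2$.
If $y\in B(x,3r)$ and $z\in B(y,1/2)$, then $y$, $y+\zeta$ and $z$ lie in $D$,
and their mutual distances are less than $1$. Average the inequality
$$(f(y+\zeta)-f(y))^2\le2(f(y+\zeta)-f(z))^2+2(f(z)-f(y))^2$$
over such $z$, and integrate over $y$. This gives
$\|f(\cdot+\zeta)-f\|_{L^2(B(x,3r))}^2\le CI$. Now $f(\cdot+\ell\zeta)=0$ a.e.\
on $B$, and $B+j\zeta\subset B(x,3r)$ for $0\le j<\ell$. By the triangle
inequality and \eqref{e:log},
\begin{equation}\label{e:L2}
\|f\|_{L^2(B)}^2\le\ell^2\,\|f(\cdot+\zeta)-f\|_{L^2(B(x,3r))}^2\le Cr^d.
\end{equation}

(3) {\it The value of $h$ at $x$.} Let $t=\delta r^2$, with $\delta$ from
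Proposition \ref{p:exit}. We have $f\ge\log(1/(2\varepsilon))$ on
$\{h\le\varepsilon\}$. So \eqref{e:diag}, Chebyshev's inequality and
\eqref{e:L2} give
$$\Pp^x\big(X_t\in B,\ h(X_t)\le\varepsilon\big)
\le\frac{Cr^{-d}\|f\|_{L^2(B)}^2}{\log^2(1/(2\varepsilon))}
\le\frac{C}{\log^2(1/(2\varepsilon))}.$$
Fix $\varepsilon$, independently of $x$ and $r$, so that the right side is at
most $1/4$. Since $\Pp^x(X_t\in B)\ge1/2$ by Proposition \ref{p:exit}, we have
$\Pp^x(h(X_t)>\varepsilon)\ge1/4$. Finally, $\sigma_{B'}$ is at most the first
time after $t$ at which $X$ hits $B'$. The Markov property therefore gives
$$h(x)\ge e^{-\delta}\,\Ee^xh(X_t)\ge e^{-\delta}\varepsilon/4=:e^{-b},$$
which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $\psi(t)=\sqrt{t\log\log t}$, and fix $x\notin\N$. For $k\ge2$, set
$$t_k=2^k,\qquad r_k=\sqrt{t_k/\log k}\ge1.$$
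Then $t_k/r_k^2=\log k$, and as $k\to\infty$,
$$r_k\log k\sim\psi(t_k),\qquad\psi(t_{k+1})\sim\sqrt2\,\psi(t_k),\qquad
r_{k+1}\sim\sqrt2\,r_k.$$

(1) Let $n_k=\lceil3a^{-1}\log k\rceil$. Since $n_k\ge\log k$, Theorem
\ref{t:upper} gives
$$\Pp^x(X_{t_k}^*>3n_kr_k)\le k^{-2}+2r_k\,m(r_k).$$
The function $m$ is non-increasing, so
$r_k\,m(r_k)\le4\int_{r_{k-1}}^{r_k}m(r)\,\d r$ for large $k$. By
\eqref{e:tail}, these probabilities are summable. The Borel--Cantelli lemma
shows that, almost surely, for all large $k$ and all $t\in[t_{k-1},t_k]$,
$$\frac{|X_t-x|}{\psi(t)}\le\frac{3n_kr_k}{\psi(t_{k-1})}.$$
The right side tends to $9\sqrt2/a$, so (1) holds with $C_0=13/a$.

(2) Now let $n_k=\lfloor(2b)^{-1}\log k\rfloor$ and
$$E_k=\Big\{\sup_{t_k\le t\le t_{k+1}}|X_t-X_{t_k}|\ge n_kr_k\Big\}.$$
For large $k$, the Markov property and Theorem \ref{t:lower} give
$$\Pp^x(E_k\mid X_s,\ s\le t_k)\ge k^{-1/2}-k^{-1}\ge k^{-1}.$$
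As $E_k$ is determined by the path up to time $t_{k+1}$, it follows that
$\Pp^x(\bigcap_{k\ge j}E_k^c)\le\prod_{k\ge j}(1-1/k)=0$ for all large $j$.
Thus, almost surely, infinitely many $E_k$ occur. On $E_k$, the triangle
inequality gives
$$\sup_{t_k\le t\le t_{k+1}}\frac{|X_t-x|}{\psi(t)}
\ge\frac{n_kr_k}{2\psi(t_{k+1})}.$$
The right side tends to $1/(4\sqrt2\,b)$, so (2) holds with $c_0=1/(6b)$.
\end{proof}

We finish with the example, which plays no part in the proof above.

\begin{proof}[Proof of Proposition $\ref{p:example}$]
For $k\ge16$, let $L_k=2^k\sqrt k$ and
$$A_k=\{2^k\le|y|<2^{k+1}\},\qquad B_k=\{L_k\le|z|<2L_k\},\qquad
G=\bigcup_{k\ge16}A_k\times B_k.$$
On $A_k\times B_k$ we have $|y|<|z|$ and $L_k/2\le|y-z|\le3L_k$. Define
$$J(y,z)=\begin{cases}
|y-z|^{-d-1},&0<|y-z|<1,\\
L_k^{-d-2},&(y,z)\in(A_k\times B_k)\cup(B_k\times A_k),\ k\ge16,\\
0,&\text{otherwise}.
\end{cases}$$
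Then $J(y,z)\le3^{d+2}|y-z|^{-d-2}$. Each point lies in at most one $A_k$ and
at most one $B_k$, and both sets have volume at most $CL_k^d$. Hence
\eqref{e:second} holds, and so does Assumption \ref{assum}. The function
$\nu(y)=2\int{\bf1}_G(y,z)J(y,z)\,\d z$ is bounded, and for $y\in A_k$,
\begin{equation}\label{e:nu}
\nu(y)\ge\frac{c}{|y|^2\log|y|},\qquad L_k\ge c|y|\sqrt{\log|y|}.
\end{equation}

Put $\rho(s)=s^{1/2}(\log s)^{-1/4}$ and $\gamma(s)=(s\log s\log\log s)^{-1}$.
Fix $s_0>e^e$ such that $\rho\ge2^{16}$ on $[s_0,\infty)$. For $t\ge s_0$, let
$$N_t=\sum_{s_0<s\le t}{\bf1}_{\{|X_{s-}|\ge\rho(s)\}}{\bf1}_G(X_{s-},X_s),
\qquad
\Lambda_t=\int_{s_0}^t{\bf1}_{\{|X_s|\ge\rho(s)\}}\nu(X_s)\,\d s.$$
By {\bf(c)} and the Markov property,
$\sum_{s\le t}{\bf1}_G(X_{s-},X_s)-\int_0^t\nu(X_s)\,\d s$ is a martingale.
Integrating a bounded predictable process against it, we see that $N-\Lambda$
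is a martingale. If $S_n$ is the time of the $n$th jump of $N$, optional
stopping gives $\Ee^x\Lambda_{S_n}\le n$. Hence $\Lambda_\infty<\infty$ a.s.\
on $\{N_\infty<\infty\}=\bigcup_n\{S_n=\infty\}$.

Let $\Omega_0=\{\limsup_{t\to\infty}|X_t|/\psi(t)<\infty\}$. If $N$ jumps at
time $s$, then $|X_s|\ge cs^{1/2}(\log s)^{1/4}$ by \eqref{e:nu}. So
$N_\infty<\infty$, and therefore $\Lambda_\infty<\infty$, a.s.\ on $\Omega_0$.
On $\Omega_0$, \eqref{e:nu} also shows that $\nu(X_s)/\gamma(s)$ is bounded
away from $0$ on $\{s\ge s_0:|X_s|\ge\rho(s)\}$. Consequently,
$$\int_{s_0}^\infty\gamma(s){\bf1}_{\{|X_s|\ge\rho(s)\}}\,\d s<\infty
\qquad\text{a.s.\ on }\Omega_0.$$
On the other hand, $\Pp^x(|X_s|<\rho(s))\le C(\log s)^{-d/4}$ by Theorem
\ref{t:diag}, so that
$$\Ee^x\int_{s_0}^\infty\gamma(s){\bf1}_{\{|X_s|<\rho(s)\}}\,\d s<\infty.$$
Since $\int_{s_0}^\infty\gamma(s)\,\d s=\infty$, we must have
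$\Pp^x(\Omega_0)=0$.
\end{proof}

\end{document}
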